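\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\tP}{\widetilde{\Pi}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Asymptotic stability of ground states in 3D nonlinear Schr\"odinger equation with scale critical data}
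\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the nonlinear Schr\"odinger equation in three dimensions with a potential having one bound state and a nonlinearity of either sign which vanishes to order $p$ at the origin. For every $5/3\le p<7/3$ we find the optimal rate of spatial decay under which all small data converge to a ground state. For $p>5/3$ it suffices that the $L^2$ norm of the data outside the ball of radius $R$ be at most a small constant times $R^{3/2-2/(p-1)}$. At the long range exponent $p=5/3$ the dyadically summable version of this condition suffices. For $p>2$ we also find the optimal unweighted Lebesgue condition. Optimality is shown by a family of small bound states which are not ground states.
\end{abstract}

\section{Introduction}
This paper concerns small solutions of the nonlinear Schr\"odinger equation
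\begin{align}
i\partial_tu&=[-\Delta+V(x)]u+g(u),\qquad t\in\R,\ x\in\R^3,\label{u}\\
u(0,x)&=u_0(x).\label{ic}
\end{align}
The function $g\in C^1(\R)\cap C^3(\R\setminus\{0\})$ is real and odd, $g'(0)=0$, and
\begin{equation}\label{gest}
|g''(s)|+|sg'''(s)|\le C(|s|^{\alpha_1}+|s|^{\alpha_2}),\qquad -1<\alpha_1\le\alpha_2<3.
\end{equation}
It is extended to $\C$ by $g(e^{i\phi}s)=e^{i\phi}g(s)$. The model is $\pm|u|^{p-1}u$ with $p=2+\alpha_1$.

A branch of nonlinear ground states bifurcates from the eigenvalue of $-\Delta+V$. Its asymptotic stability was first studied by Soffer and Weinstein \cite{sw}, and by Pillet and Wayne \cite{pw}. Gustafson, Nakanishi and Tsai \cite{gnt} showed that it attracts all small $H^1$ solutions when $\alpha_1\ge1/3$. Kirr and M\i zrak \cite{km} reached the $L^2$ subcritical range $\alpha_1>0$, for data which are also small in $L^{(3+\alpha_2)'}$. In one dimension Cuccagna and Maeda \cite{cm} proved local convergence for all powers and all small $H^1$ data, and left low powers in higher dimensions open. See also Chen \cite{chen} for the one dimensional cubic equation with weighted data.

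Our main contribution is to determine how much localization is needed in three dimensions. Set
\begin{equation}\label{sigma}
\beta=1+\alpha_1,\qquad \sigma=\frac2\beta-\frac32 .
\end{equation}
A soliton of width $R$ of the free equation with $g(u)=-|u|^\beta u$ has $L^2$ norm $cR^{-\sigma}$. Theorem \ref{mt} says that, for $-1/3<\alpha_1<1/3$, a small solution converges to a ground state as soon as $\|u_0\|_{L^2(|x|>R)}\le\ve_0R^{-\sigma}$ for all $R\ge1$. It also covers $\alpha_1=-1/3$, where the radiation undergoes modified scattering. Theorem \ref{th:leb} replaces the exponent $(3+\alpha_2)'<3/2$ of \cite{km} by $3\beta/2>3/2$. Theorem \ref{th:opt} shows that neither $\sigma$ nor $3\beta/2$ can be improved. In particular, the theorem of \cite{cm} does not extend to focusing subcritical powers in three dimensions.

Without bound states, scattering in the short range case was obtained in \cite{gov,no} for $V=0$, and in \cite{cgv,lz} with a potential. Modified scattering for $V=0$ and $\alpha_1=-1/3$ is due to Hayashi and Naumkin \cite{hn}, for weights of order strictly larger than $3/2$. We know of no treatment of the critical order $3/2$, even for $V=0$.

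The main difficulty is that critical data allow no loss. The usual Gronwall argument lets weighted norms grow like a small power of $t$. We prove instead that the mass at distance $R$ from the origin, measured along the linear flow, stays comparable to its initial bound up to time $R^2$. To measure it we use resolvents of a variant of the operator $J_V^2$ of Cuccagna, Georgiev and Visciglia \cite{cgv}. The ground state is built into this operator after a normal form has made the linearized equation complex linear, see Section \ref{se:lin}. We also use Tao's frequency envelopes \cite{tao} and, when $\alpha_1=-1/3$, the asymptotic ODE of \cite{hn} in the wave packet form of \cite{it}. The integration by parts in Lemma \ref{le:en} is close to the high frequency modified energy used by Shen and Wu \cite{shw} for the final state problem with $V=0$.

\bigskip
\noindent{\bf Notations:} $H=-\Delta+V$, $\la f,h\ra=\int\bar fh$, and $\|f\|_s$ is the $L^s$ norm. $L^{s,\infty}$ is weak $L^s$, with $L^{\infty,\infty}=L^\infty$. We put $\cL=L^2+L^\infty$, $L^2_s=\la x\ra^{-s}L^2$ and $H^k_s=\la x\ra^{-s}H^k$.

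$Dg(z)h=\partial_zg(z)h+\partial_{\bar z}g(z)\bar h$. By gauge invariance $\partial_zg$ is real.

$S(I)=L^\infty_IL^2\cap L^2_IL^6$ and $S'(I)=L^1_IL^2+L^2_IL^{6/5}$. The latter contains $L^k_IL^s$ for $6/5\le s\le2$, $1/k=1-\frac32(\frac1s-\frac12)$.

$R,R',T,L$ range over $\{1,2,4,\dots\}$. We write $M=e^{i|x|^2/4t}$ and $D_t=\partial_t+t^{-1}(x\cdot\nabla+\frac32)$, so that $M^{-1}(i\partial_t+\Delta)M=iD_t+\Delta$. For $\nu>0$,
\[
\cA_\nu=\nu^2(-\Delta+\nu^2)^{-1},\qquad \Pi_\nu=1-\cA_\nu,\qquad
[f]_{\nu,Y}=\sum_{j\ge0}2^{-31j/20}\|\Pi_{2^{-j}\nu}f\|_Y .
\]
Thus $\cA_\nu$ is convolution with the probability density $k_\nu=\nu^2e^{-\nu|x|}/(4\pi|x|)$. Functions of $t^2\Delta$, such as $\cA_{R/t}$, commute with $D_t$.

\section{Preliminaries. The center manifold.}\label{se:prelim}
Bound states are solutions $e^{-iEt}Q(x)$ of \eqref{u}, that is,
\begin{equation}\label{ev}
HQ+g(Q)=EQ .
\end{equation}

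\noindent{\bf (H1)} We assume that $V$ is real and that
\begin{itemize}
\item[(i)] $|V(x)|+|x\cdot\nabla V(x)|\le C\la x\ra^{-\rho}$ for some $\rho>3$, which we take $\le4$;
\item[(ii)] zero is neither an eigenvalue nor a resonance of $H$;
\item[(iii)] $H$ has exactly one negative eigenvalue $E_0$, with normalized eigenfunction $\psi_0>0$.
\end{itemize}
Let $P_d=\psi_0\la\psi_0,\cdot\ra$ and $P_c=1-P_d$. Throughout this section $\alpha_1\ge-1/3$.

\begin{proposition}\label{pr:cm}
For small $a\in\C$, \eqref{ev} has a solution $Q(a)=a\psi_0+h(a)$, $E=E(|a|)$, with $h\perp\psi_0$, $Q(e^{i\phi}a)=e^{i\phi}Q(a)$, and $Q(a)>0$ for $a>0$. The map $h$ is $C^1$ into $H^2_4$, and $C^2$ for $a\ne0$. For some $c>0$ and $j=0,1,2$,
\begin{gather}
\|D^jh\|_{H^2_4}\ls|a|^{5/3-j},\qquad |E-E_0|+|aE'|\ls|a|^{2/3},\label{cm1}\\
|Q(x)|\ls|a|e^{-c|x|},\qquad \|Q\|_{C^{5/3}(B(x,1))}\ls\inf_{B(x,1)}|Q|,\label{cm2}\\
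|Dg(Q)|+|\nabla_xDg(Q)|+|a||D_aDg(Q)|\ls|a|^{2/3}e^{-c|x|}.\label{cm3}
\end{gather}
\end{proposition}

\noindent{\bf Proof:} By symmetry take $a>0$. Let $k=\frac34|E_0|^{1/2}$, and let $Y$ be the space of real continuous $f$ with $e^{k|x|}f$ bounded. For $E$ near $E_0$ the operator $(-\Delta-E)^{-1}(V-P_d)$ is compact on $Y$. By the Fredholm alternative, $(H-E)^{-1}P_c=(H-P_d-E)^{-1}P_c$ is bounded from $Y$ to $Y\cap H^2_4$ and analytic in $E$. With $h=a\varphi$ and $g_a(s)=g(as)/a$, equation \eqref{ev} reads
\[
\varphi=-(H-E)^{-1}P_cg_a(\psi_0+\varphi),\qquad E=E_0+\la\psi_0,g_a(\psi_0+\varphi)\ra .
\]
This is a $C^1$ contraction with constant $O(a^{2/3})$. So $(\varphi,E-E_0)$ and its image under $a\partial_a$ are $O(a^{2/3})$.

On a fixed large ball $Q\gtrsim a$. Outside it $0<V+g(Q)/Q-E<2|E_0|$, and the maximum principle gives $Q\gtrsim ae^{-2k|x|}$. Harnack's inequality and interior $W^{2,s}$ estimates give \eqref{cm2}. Since $|g''(Q)\partial_aQ|\ls a^{-1/3}e^{-k|x|/3}$, we get \eqref{cm3}. The linear system for $a\partial_a(\varphi,E)$ therefore has $C^1$ coefficients, and differentiating it completes \eqref{cm1}. $\Box$

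\medskip
If $\|u_0\|_{H^1}\ls\ve$ is small, the solution is global and $\|u(t)\|_{H^1}\ls\ve$, see \cite{caz}. We decompose it as in \cite{pw}:
\begin{equation}\label{dc}
u=Q(a)+\eta,\qquad a=\la\psi_0,u\ra,\qquad \eta=P_c\eta .
\end{equation}
Put $G=g(Q+\eta)-g(Q)$ and $\cP_af=f-iDQ(a)[-i\la\psi_0,f\ra]$. The map $\cP_a$ is real linear with range orthogonal to $\psi_0$. Since $DQ(a)[ia]=iQ$,
\begin{equation}\label{sys}
i\dot a=Ea+\la\psi_0,G\ra,\qquad i\partial_t\eta=H\eta+\cP_aG=:-\Delta\eta+g(\eta)+F .
\end{equation}
From \eqref{gest} we have
\[
|G|\ls(|Q|^{2/3}+|\eta|^{2/3}+|\eta|^4)|\eta|,\qquad |G-g(\eta)|\ls|Q|^{2/3}(1+|\eta|^{10/3})|\eta| .
\]
Hence, for $6\le s\le\infty$, H\"older's inequality and $\|\eta\|_6\ls\ve$ give
\begin{gather}
\|F-V\eta\|_{L^1\cap L^{6/5}}\ls\ve^{2/3}\|\eta\|_s,\qquad \|F\|_{L^1\cap L^{6/5}}\ls\|\eta\|_s,\label{F}\\
|\dot a+iEa|\ls(|a|+\|\eta\|_\cL)^{1/2}\|\eta\|_s.\label{adot}
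\end{gather}
For \eqref{adot} we used $\int\psi_0|\eta|^5\ls\|\eta\|_s\|\eta\|_\cL^{1/2}\|\eta\|_6^{7/2}$.

\section{Main Result}\label{se:main}
For $-1/3\le\alpha_1<1/3$ we have $0<\sigma\le3/2$. Define $q=6/(3-2\sigma)\in(2,\infty]$ and
\[
\|f\|_{X_\sigma}=\sup_RR^\sigma\|f\|_{L^2(|x|>R)}\quad(\sigma<\tfrac32),\qquad
\|f\|_{X_{3/2}}=\sum_RR^{3/2}\|f\|_{L^2(|x|>R)} .
\]

\begin{theorem}\label{mt}
Assume \eqref{gest} with $-1/3\le\alpha_1<1/3$, and (H1). There is $\ve_0>0$ such that, if
\[
\ve:=\|u_0\|_{H^1}+\|u_0\|_{X_\sigma}\le\ve_0,
\]
then the solution of \eqref{u}--\eqref{ic} is global and the decomposition \eqref{dc} has the following properties.
\begin{itemize}
\item[(i)] There are $a_\pm\in\C$ and a real function $\gamma$, with $\gamma(t)\to0$ as $|t|\to\infty$, such that
\[
\lim_{t\to\pm\infty}\|Q(a(t))-e^{-it(E(|a_\pm|)-\gamma(t))}Q(a_\pm)\|_{H^2_4}=0 .
\]
If $\sigma>1$ one can take $\gamma\equiv0$.
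\item[(ii)] For $|t|\ge1$,
\[
\|\eta(t)\|_{L^{q,\infty}}\le C\ve|t|^{-\sigma},\qquad \|\eta(t)\|_s\le C_s\ve|t|^{-3(\frac12-\frac1s)}\quad(2\le s<q).
\]
\item[(iii)] If $\alpha_1>-1/3$, then $e^{-it\Delta}\eta(t)$ converges in $L^2$ as $t\to\pm\infty$.
\item[(iv)] If $\alpha_1=-1/3$, there are $v_+\in L^2\cap L^\infty$ and a real function $\Theta$ such that, as $t\to+\infty$,
\[
\big\|\eta(t)-t^{-3/2}e^{i|x|^2/4t-i\Theta(t,x/t)}v_+(x/t)\big\|_2\to0 .
\]
Here $\Theta(t,y)=\int_1^t\tilde g(\tau^{-3/2}|v_+(y)|)\,d\tau+o(\log t)$ uniformly in $y$, with $\tilde g(s)=g(s)/s$. The analogue holds as $t\to-\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:leb}
Assume \eqref{gest} with $0<\alpha_1<1/3$, and (H1). The conditions on $g'''$ and $x\cdot\nabla V$ may be omitted. If $u_0$ is small in $H^1\cap L^{3\beta/2,\infty}$, then conclusions (i) and (iii) of Theorem \ref{mt} hold.
\end{theorem}

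\begin{theorem}\label{th:opt}
Let $g(u)=-|u|^\beta u$ with $-1<\alpha_1<1/3$, and let $V$ be even and satisfy (H1). For small $\mu>0$, \eqref{u} has a solution $e^{i\mu^2t}\phi_\mu(x)$, where $\phi_\mu$ is real and changes sign. As $\mu\to0$ we have $\|\phi_\mu\|_{H^1}\to0$ and
\[
\|\phi_\mu\|_{L^2_s}\le C_s\mu^{\sigma-s}\quad(s\ge0),\qquad \|\phi_\mu\|_k\le C\mu^{2/\beta-3/k}\quad(1\le k\le2).
\]
\end{theorem}

\begin{remark}
The solutions of Theorem \ref{th:opt} do not approach the ground states, even locally. Consider the statement: for all $g$ and $V$ satisfying \eqref{gest} and (H1), all small data in $H^1\cap Y$ converge to a ground state. For $Y=L^2_s$, $0\le s<3/2$, and $-1<\alpha_1<1/3$, it holds if and only if $s\ge\sigma$. For $Y=X_{3/2}$ it holds if and only if $\alpha_1\ge-1/3$. For $Y=L^k$, $1\le k\le2$, and $0<\alpha_1<1/3$, it holds if and only if $k\le3\beta/2$. Also, $\|\phi_\mu\|_{X_\sigma}$ stays bounded, so smallness of this norm is needed in Theorem \ref{mt}.
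\end{remark}

\begin{remark}
Theorem \ref{th:leb} contains the convergence statement of \cite{km} for $\alpha_1<1/3$, though not its decay rates. Theorem \ref{mt} does not need the conditions $\widehat V\in L^1$ and $\nabla V\in L^s$ of \cite{km}, but it asks for decay of $x\cdot\nabla V$. We do not settle the case $\alpha_1<-1/3$ with weights of order at least $\sigma$, nor the case $\alpha_1\le0$ with data in $L^k$, $k\le3\beta/2$.
\end{remark}

\noindent\textbf{Proof of Theorem \ref{mt}.} By time reversal we consider $t>0$. Increasing $\alpha_2$, we may assume $\beta_2:=1+\alpha_2\in[3,4)$. With a smooth radial cutoff write $g=g_1+g_2$, where $g_1=g$ for $|z|\le1$ and $g_1=0$ for $|z|\ge2$. Put $r=3q\in(6,\infty]$ and note that
\begin{equation}\label{num}
\frac3q=\frac32-\sigma,\qquad \frac3r=\frac12-\frac\sigma3,\qquad 1-\frac{3\beta}4=\frac{\sigma\beta}2 .
\end{equation}
The letter $\theta$ denotes exponents in $(0,1/40]$ which depend only on $\alpha_1,\alpha_2$ and may decrease from line to line. We fix $\kappa\in(0,1/200]$ smaller than half of each of them.

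If $\sigma<3/2$ let $b_R(t)=R^{-\sigma}$. If $\sigma=3/2$ let
\begin{gather*}
b_R(t)=R^{-3/2}c_R\max(1,t/R^2)^\kappa,\\
c_R=R^{-\kappa}+\ve^{-1}\sum_{R'}\min\Big(\frac R{R'},\frac{R'}R\Big)^\kappa R'^{3/2}\|u_0\|_{L^2(|x|>R')},
\end{gather*}
so that $\sum c_R\ls1$. In both cases $b_R(t)\ls R^{-\sigma}$ for $t\le2R^2$, and
\begin{equation}\label{env}
b_R\ge R^{-\sigma-\kappa},\quad L^{-61/40}\le\frac{b_{LR}}{b_R}\le L^{-\sigma/2},\quad
\Big\|\frac{|x|^2u_0}{|x|^2+4R^2}\Big\|_2\ls\ve b_R(0).
\end{equation}
We first multiply $u_0$ by a smooth cutoff to a large ball, keeping $\ve$ and $b_R$ unchanged. All bounds will be independent of the radius of the ball. By Lemma \ref{le:loc} with $e_R=CR^{-61/40}$, the function
\[
w=M^{-1}\eta
\]
is then continuous in $t\ge1$ with values in $H^1\cap L^\infty$.

\medskip\noindent{\it The unknowns.} Let $T_0$ be a large power of two and let $\ve\le\delta\ll1$. Both are chosen later, and implicit constants do not depend on them. The center manifold need not be $C^2$ at $a=0$, so we linearize around $Q(a)$ only when $|a|$ is not too small. Put
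\[
\lambda(t)=\delta t^{-\sigma},\qquad \chi(t)=\chi_0(|a(t)|/\lambda(t)),
\]
where $\chi_0$ is smooth, $0\le\chi_0\le1$, $\chi_0=0$ on $[0,1]$ and $\chi_0=1$ on $[2,\infty)$. Then $G=\chi Dg(Q)\eta+G_0$ with
\[
G_0=g_1(\eta)+g_2(u)+N,\qquad N=g_1(Q+\eta)-g_1(Q)-g_1(\eta)-\chi Dg_1(Q)\eta .
\]
Let $K,U$ be the operators of Theorem \ref{th:nf}, evaluated at $(a(t),\chi(t))$. Let $\tH=-\Delta+\tV$ be as in \eqref{tH}, and put $\tA_\nu=\nu^2(\tH+\nu^2)^{-1}$ and $\tP_\nu=1-\tA_\nu=\Pi_\nu+\cZ_\nu$. By Theorem \ref{th:nf}, $\omega=M^{-1}(\eta+K\bar\eta)$ solves
\begin{equation}\label{om}
iD_t\omega=\tH\omega+M^{-1}(G_0+G_1),
\end{equation}
where $G_1=(\cP_a-1)G_0-K\overline{\cP_aG_0}+(i\dot K-2EK)\bar\eta$. From now on $\nu=R/t$, and
\begin{equation}\label{W}
W_R=\tP_\nu\omega,\qquad n_R=\Pi_\nu w-W_R=-\Pi_\nu M^{-1}K\bar\eta-\cZ_\nu\omega .
\end{equation}

We use a continuity argument on $[T_0,t^*]$. Write $I=[T,2T]\cap[T_0,t^*]$ with $T\ge T_0$. Assume that for all $R$, $T$ and $t\in[T_0,t^*]$
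\begin{equation}\label{boot}
\|W_R(t)\|_2\le\delta b_R(t),\qquad \|\eta(t)\|_{L^{q,\infty}}\le\delta t^{-\sigma},\qquad \|\eta\|_{L^2_IL^r}\le\delta T^{-2\sigma/3}.
\end{equation}
By Lemma \ref{le:loc}, \eqref{z1} and \eqref{sm}, these bounds hold for $t^*=T_0$ with $C(T_0)\ve$ in place of $\delta$. For the same reason $\|W_R(t)\|_2=O(R^{-61/40})=o(b_R)$ as $R\to\infty$, locally uniformly in $t$. So the best constants in \eqref{boot} are continuous in $t^*$, and it suffices to improve $\delta$ to $\delta/2$.

\begin{lemma}\label{le:cons}
Assume \eqref{boot} and put $m(t)=\|\eta(t)\|_\infty$.
\begin{itemize}
\item[(a)] Let $-1/r\le\vt\le1/15$ and $\frac1s=\frac{1+\vt}2+\frac{\beta-\vt}r$. If $\|f(t)\|_s\le A_0\|\eta(t)\|_r^{\beta-\vt}$ on $I$, then $\|f\|_{S'(I)}\ls A_0\delta^{\beta-\vt}T^{\vt\sigma/2}$. In particular $\||\eta|^\beta f\|_{S'(I)}\ls\delta^\beta\|f\|_{L^\infty_IL^2}$.
\item[(b)] $\int_Im^{\beta_2}\,dt\ls\delta^3T^{-\theta}$, and $\|g_2(u)\|_2+\|g_2(\eta)\|_2\ls m^{\beta_2}\lambda$.
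\item[(c)] $\|i\dot K-2EK\|_{L^2_{-4}\to H^{7/4}_4}+\|\dot U\|_{L^2_{-4}\to L^2_4}\ls t^{-1}+\|\eta\|_r$.
\item[(d)] $\|n_R\|_2\ls\delta R^{-\sigma}\min(\nu,\nu^{-1})^\theta$ and $[w]_{\nu,L^2}\ls\delta\tilde b_R$, where
\[
\tilde b_R=b_R+R^{-\sigma}\min(\nu,\nu^{-1})^\theta .
\]
\end{itemize}
\end{lemma}

\noindent{\bf Proof:} (a) We have $6/5\le s\le2$. By \eqref{num}, the corresponding time exponent $k$ satisfies
\[
\frac1k-\frac{\beta-\vt}2=\frac{\sigma\beta}2+\frac{(\beta-\vt)\sigma}6>0 .
\]
Apply H\"older's inequality in time and the last bound in \eqref{boot}.

(b) Since $|\nabla Q|\ls|Q|$, we have
\[
|G|+|\nabla G|\ls(|\eta|^\beta+|Q|^{2/3}+|\eta|^4)(|\eta|+|\nabla\eta|).
\]
The coefficient $|\eta|^\beta$ is handled by (a), and the other two are small in $L^\infty_tL^{3/2}$. So \eqref{str1} gives $\|\eta\|_{S(I)}+\|\nabla\eta\|_{S(I)}\ls\ve$, and hence $\|m\|_{L^k(I)}\ls\ve$ for $2\le k<4$. Also $m\ls\|\eta\|_r^{1/2}\|\eta\|_{W^{1,6}}^{1/2}$, so $\|m\|_{L^2(I)}\ls\delta T^{-\sigma/3}$. Interpolation gives the first claim. The functions $g_2(u)$ and $g_2(\eta)$ are supported in $\Omega=\{|\eta|>1/2\}$, and
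\begin{equation}\label{Om}
|\Omega|^{1/2}\ls\|\eta\|_{L^2(\Omega)}\ls\|\eta\|_\cL\ls\lambda .
\end{equation}
This gives the second.

(c) By \eqref{gauge} and \eqref{Kest}, the left side is $\ls|a|^{-1/3}|\dot a+iEa|+|a|^{2/3}|\dot\chi|$. It vanishes unless $|a|\ge\lambda$. Moreover $|\dot\chi|\ls t^{-1}+\lambda^{-1}|\dot a+iEa|$, and $\dot\chi=0$ unless $|a|\le2\lambda$. Now use \eqref{adot}.

(d) By \eqref{z2} and \eqref{sm}, $\|n_R\|_2\ls\lambda[\min(1,\nu^{-7/4})+\min(\nu^{1-\sigma},\nu^{-2})]$. This is the first claim. The second follows from \eqref{env}, using $\|w\|_2\ls\ve$ for frequencies below $1/t$. $\Box$

\medskip
In the next two lemmas $b_R=b_R(T)$ and
\[
e(R,T)=T^{-\theta}+\delta^{2/5}\Big[\min\Big(\frac RT,\frac TR\Big)^\theta+\min\Big(\Big(\frac T{R^2}\Big)^\theta,\Big(\frac{R^2}T\Big)^{\frac\sigma{2r}}\Big)\Big].
\]

\begin{lemma}\label{le:eq}
Assume \eqref{boot}. Then on $I$
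\begin{equation}\label{Weq}
iD_tW_R=\tH W_R+Dg_1(w)W_R+\cE_R,\qquad \|\cE_R\|_{S'(I)}\ls\delta b_Re(R,T),
\end{equation}
and
\begin{equation}\label{WS}
\|W_R\|_{S(I)}\ls\|W_R\|_{L^\infty_IL^2}+\delta b_Re(R,T)\ls\delta b_R .
\end{equation}
\end{lemma}

\noindent{\bf Proof:} By \eqref{om} and \eqref{comm},
\begin{align*}
\cE_R={}&it^{-1}\nu^{-2}\tA_\nu\cC\tA_\nu\omega+\cZ_\nu g_1(w)+[\Pi_\nu g_1(w)-Dg_1(w)\Pi_\nu w]\\
&+Dg_1(w)n_R+\tP_\nu M^{-1}\big(g_2(u)+G_1+N\big).
\end{align*}
Call a term {\it negligible} if its $S'(I)$ norm is $\ls\delta R^{-\sigma}(R+T)^{-\theta}$. By \eqref{env} this is $\ls\delta b_RT^{-\theta/2}$. With $j(\nu)=\min(\nu^{-\sigma},\nu^{-31/20})$, a term of size $\delta T^{-\sigma-\theta}j(R/T)$ is negligible.

\begin{itemize}
\item {\it The first two terms.} By \eqref{comm} and Lemma \ref{le:cons}(c), $t^{-1}\|\cC\|_*\ls t^{-1}+\|\eta\|_r$. Since $|g_1(w)|\ls|w|^{5/3}$ and $r=3q$,
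\begin{equation}\label{g1}
\|g_1(w)\|_{L^{q,\infty}}\ls\||w|^{5/3}\|_{L^{q,\infty}}\ls\lambda^{2/3}\|\eta\|_r .
\end{equation}
By \eqref{z2}, both terms are $O(\delta T^{-\sigma}(T^{-1/2}+T^{-\sigma/3})j(R/T))$ in $L^2_IL^{6/5}$, hence negligible.

\item {\it The third term.} Lemma \ref{le:chain} and Lemma \ref{le:cons}(a),(d) bound it by
\[
C\delta^{1+\beta}\tilde b_R(\tilde b_RT^{\sigma/2})^\vt .
\]
Take $\vt=1/15$ if $T\le R^2$ and $\vt=-1/r$ otherwise. The last factor is then $\ls(T/R^2)^{\sigma/30}$, respectively $\ls(R^2/T)^{\sigma/(2r)}$. The contribution of $b_R$ to the first factor $\tilde b_R$ is therefore admissible. The contribution of $\tilde b_R-b_R$ is negligible, because $\nu T/R^2\le R^{-1}$ in the first case and $\nu\le T^{-1/2}$ in the second.

\item {\it The fourth term.} If $\sigma<3/2$, Lemma \ref{le:cons}(a),(d) gives the bound $C\delta^{1+\beta}b_R\min(R/T,T/R)^\theta$. If $\sigma=3/2$, then $|Dg_1(w)|\ls t^{-1}$ and $\|n_R\|_{6/5}\ls\lambda j(\nu)$ by \eqref{z2} and \eqref{sm}. So the term is negligible.

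\item {\it The term $g_2(u)$.} If $R\le T$ it is negligible in $L^1_IL^2$ by Lemma \ref{le:cons}(b). If $R>T$, so is $\cZ_\nu M^{-1}g_2(u)$, by \eqref{z1}. It remains to estimate $\Pi_\nu g_2(w+M^{-1}Q)$, which vanishes unless $m>1/2$. We expand as in \eqref{tay}. The linear term vanishes off $\Omega$, and the remainder vanishes unless $x\in\Omega$ or $x+y\in\Omega$. Since $M^{-1}Q$ is bounded in $C^{5/3}$, the proof of Lemma \ref{le:chain} with $r=\infty$, $\vt=0$ gives
\[
\|\Pi_\nu g_2(w+M^{-1}Q)\|_2\ls m^{\beta_2}\big([w]_{\nu,L^2}+\nu^{-5/3}|\Omega|^{1/2}\big).
\]
By \eqref{Om} and Lemma \ref{le:cons}(b),(d), its integral is $O(\delta b_RT^{-\theta})$ plus a negligible amount.

\item {\it The term $G_1$.} We have $|N|\ls|\eta|^{5/3}+\lambda^{2/3}|\eta|$, so $\|N\|_\cL\ls\lambda^{2/3}\|\eta\|_r$ by \eqref{g1}. Therefore
\[
\|G_1\|_{H^{7/4}_4}\ls\lambda^{2/3}\|\eta\|_r+t^{-1}\lambda+m^{\beta_2}\lambda .
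\]
This is $O(\delta T^{-\sigma-\theta})$ in $L^2(I)+L^1(I)$, and the term is negligible by \eqref{sm}.

\item {\it The term $N$.} Lemma \ref{le:N} gives $\|N\|_{L^2_IL^{6/5}}\ls\delta T^{-16\sigma/15}$, which is negligible if $R\le T$. Let $R>T$. Then $\cZ_\nu M^{-1}N$ is negligible by \eqref{z1} and the bound on $\|N\|_\cL$. Put $B_R=\max_{R'\le R}\|W_{R'}\|_{S(I)}/b_{R'}$, which is finite. For $\nu'=R'/t\ge1$, \eqref{W} gives $\|\Pi_{\nu'}w\|_\cL\ls\|W_{R'}\|_6+\nu'^{-7/4}\|\eta\|_r$. For lower frequencies we use $\|\Pi_{\nu'}w\|_\cL\ls\|\eta\|_r$. Lemma \ref{le:N} and \eqref{env} then yield
\[
\|\Pi_\nu M^{-1}N\|_{L^2_IL^{6/5}}\ls\delta^{2/5}T^{-2\sigma/5}B_Rb_R+\delta T^{-16\sigma/15}j(R/T).
\]
\end{itemize}
Thus $\|\cE_R\|_{S'(I)}\ls\delta b_Re(R,T)+\delta^{2/5}T^{-\theta}B_Rb_R$. By \eqref{strt} and Lemma \ref{le:cons}(a),
\[
\|W_R\|_{S(I)}\ls\|W_R\|_{L^\infty_IL^2}+\|\cE_R\|_{S'(I)} .
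\]
Applying this to all $R'\le R$ gives $B_R\ls\delta+\delta^{2/5}B_R$. Hence $B_R\ls\delta$, and both claims follow. $\Box$

\medskip
Iterating \eqref{WS} would lose a constant on each dyadic time interval. The next lemma avoids this loss.

\begin{lemma}\label{le:en}
Assume \eqref{boot}. For $t\in I$,
\[
\|W_R(t)\|_2^2\le\|W_R(T)\|_2^2+C\delta^2b_R^2e(R,T).
\]
\end{lemma}

\noindent{\bf Proof:} Write $W=W_R$, $\Gamma=\overline{\partial_{\bar z}g_1}$ and $\widetilde U_1=M^{-1}U_1M$, with $U_1$ from Theorem \ref{th:nf}. Real potentials do not change the $L^2$ norm, and the term $-iP_d$ in \eqref{tH} is dissipative. So
\begin{equation}\label{en}
\tfrac12\|W(t)\|_2^2-\tfrac12\|W(T)\|_2^2\le\int_I|\la W,\cE_R\ra|+\int_I|\la W,\widetilde U_1W\ra|+\Big|\int_T^t\!\!\int\Gamma(w)W^2\Big| .
\end{equation}
Lemma \ref{le:eq} controls the first integral. For the other two we use that $W$ is concentrated at frequency $\nu$. Indeed $\tP_{L\nu}W=\tP_\nu W_{LR}$ and, for $L\le R$, $\tA_{\nu/L}W=L^{-2}\tA_\nu W_{R/L}$. By \eqref{WS} and \eqref{env},
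\begin{equation}\label{freq}
\|\tP_{L\nu}W\|_{S(I)}\ls L^{-\sigma/2}\delta b_R,\qquad \|\tA_{\nu/L}W\|_{S(I)}\ls L^{-1/3}\delta b_R .
\end{equation}

{\it The second integral.} The operators $\widetilde U_1$ and $\widetilde U_1\partial_j$ map $\cL$ to $L^1\cap L^2$ with norm $\ls\delta^{2/3}$. If $R\le T$, take $L\approx(T/R)^{1/2}$ and use
\[
\|W\|_\cL\ls(L\nu)^{1/2}\|W\|_6+\|\tP_{L\nu}W\|_6 .
\]
If $R>T$, take $L\approx(R/T)^{1/2}$ and $\nu_1=\nu/L\approx L$. From
\[
W=\tA_{\nu_1}W+\cZ_{\nu_1}W-\nu_1^{-2}\,{\rm div}\,\nabla\cA_{\nu_1}W
\]
we get $\|\widetilde U_1W\|_{6/5}\ls\delta^{2/3}(\|\tA_{\nu_1}W\|_6+L^{-1}\|W\|_6)$. In both cases \eqref{freq} bounds the integral by $C\delta^{2/3}\min(R/T,T/R)^\theta(\delta b_R)^2$.

{\it The third integral, $T>R^2$.} Let $\vt=-1/r$ and take $s$ as in Lemma \ref{le:cons}(a). Since $\|W\|_r\ls\|\eta\|_r$, we have $\|\Gamma(w)W\|_s\ls\|W\|_2^{1+\vt}\|\eta\|_r^{\beta-\vt}$. That lemma bounds the integral by $C\delta^\beta(R^2/T)^{\sigma/(2r)}(\delta b_R)^2$.

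{\it The third integral, $T\le R^2$.} We smooth the coefficient and then integrate by parts in time. Let $\Lambda\ge1$, choose a dyadic $R_2\in[\Lambda\sqrt T,2\Lambda\sqrt T)$, and put
\[
\nu_2=R_2/t,\qquad w_2=e^{\Delta/\nu_2^2}w,\qquad \mu=\delta T^{-1/\beta}=\delta T^{-3/4-\sigma/2}.
\]
Below $\Lambda^C$ is a fixed power of $\Lambda$. We claim that, for $j\le2$,
\begin{equation}\label{w2}
\|w_2\|_\infty\ls\Lambda^{3/2}\mu,\qquad T^{j/2}\|\nabla^jw_2\|_\infty+\int_I\|D_tw_2\|_\infty\ls\Lambda^C\mu .
\end{equation}
The spatial bounds follow from the $L^{q,\infty}$ bound in \eqref{boot}. Next, by \eqref{sys},
\[
iD_tw_2=-\Delta w_2+e^{\Delta/\nu_2^2}\big(g_1(w)+g_2(w)+M^{-1}F\big).
\]
The three sources contribute to the $L^\infty$ norm at most a constant times
\[
\nu_2^{3/q}\lambda(\nu_2^{3/r}\|\eta\|_r)^\beta,\qquad \nu_2^{3/2}m^{\beta_2}\lambda,\qquad \nu_2^3\|\eta\|_r .
\]
By \eqref{boot} and \eqref{num}, each has integral $\ls\Lambda^C\mu$. This proves \eqref{w2}.

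We have $|\Gamma(w)-\Gamma(w_2)|\ls|w-w_2|^{1/15}(|w|+|w_2|)^{\beta-1/15}$ and $\|w-w_2\|_2\ls\delta R_2^{-\sigma}$. Let $\Gamma_*$ be the mollification of $\Gamma$ at scale $\mu\Lambda^{-3}$. Then $|\Gamma(w_2)-\Gamma_*(w_2)|\ls\Lambda^{-1}\delta^\beta/T$. Lemma \ref{le:cons}(a) with $\vt=1/15$ gives
\begin{equation}\label{o1}
\int_I\int|\Gamma(w)-\Gamma_*(w_2)||W|^2\ls\delta^\beta\Lambda^{-\sigma/15}(\delta b_R)^2 .
\end{equation}

Now take $L\approx(R^2/T)^{1/4}$, $\nu_1=\nu/L\approx LT^{-1/2}$ and $Y=\cA_{\nu_1}W=\tA_{\nu_1}W+\cZ_{\nu_1}W$. By \eqref{freq} and \eqref{z1}, $\|Y\|_{L^2_IL^2}\ls T^{1/2}L^{-1/3}\delta b_R$. Hence
\begin{equation}\label{o2}
\int_I\int|\Gamma_*(w_2)WY|\ls\delta^\beta\Lambda^CL^{-1/3}(\delta b_R)^2 .
\end{equation}
Write \eqref{Weq} as $iD_tW=-\Delta W+\mathcal N$. Since $\tV$ maps $L^6$ to $L^{6/5}$, we have $\|\mathcal N\|_{S'(I)}\ls\delta b_R$. Moreover $iD_tY=-\Delta Y+\cA_{\nu_1}\mathcal N$ and $-\Delta Y=\nu_1^2(W-Y)$. With $P=\nu_1^{-2}\Gamma_*(w_2)$ and $P'=(\partial_t+t^{-1}x\cdot\nabla)P$ we obtain
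\begin{align*}
i\frac d{dt}\int PWY={}&2\int\Gamma_*(w_2)W(W-Y)+\int P(\mathcal NY+W\cA_{\nu_1}\mathcal N)\\
&+\int W\big[(iP'-\Delta P)Y-2\nabla P\cdot\nabla Y\big].
\end{align*}
By \eqref{w2}, $T^{j/2}\|\nabla^jP\|_\infty$ for $j\le2$ and $\int_I\|P'\|_\infty$ are $\ls\delta^\beta\Lambda^CL^{-2}$. Also $\|\nabla Y\|_2\ls LT^{-1/2}\|W\|_2$. Integrating in time gives
\[
\Big|\int_T^t\!\!\int\Gamma_*(w_2)W(W-Y)\Big|\ls\delta^\beta\Lambda^CL^{-1}(\delta b_R)^2 .
\]
Combine this with \eqref{o1} and \eqref{o2}, and choose $\Lambda^C=L^{1/6}$. The third integral in \eqref{en} is then $\ls\delta^\beta(T/R^2)^\theta(\delta b_R)^2$. $\Box$

\medskip\noindent{\it Closing the continuity argument.} We have
\[
\sum_{T_0\le T\le t}b_R(T)^2e(R,T)\ls(T_0^{-\theta}+\delta^{2/5})b_R(t)^2 .
\]
For $\sigma<3/2$ this holds because $e(R,T)$ is summable in $T$. For $\sigma=3/2$ the terms with $T>R^2$ are summed using the geometric growth of $b_R(T)$. Lemma \ref{le:en} and \eqref{WS} therefore give
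\begin{equation}\label{imp}
\|W_R\|_{S(I)}\ls\delta'b_R(T),\qquad \delta':=C(T_0)\ve+(\delta^{1/5}+T_0^{-\theta})\delta .
\end{equation}
We now show that the other two bounds in \eqref{boot} also hold with $C\delta'$. By \eqref{Kest} it suffices to prove them for $\omega$. We use the identity
\begin{equation}\label{tel}
(\tA_{2\nu}-\tA_\nu)\omega=\tfrac34\tA_{2\nu}W_R .
\end{equation}

Let $\sigma<3/2$. Summing \eqref{tel} from $R=1$ gives $\|\tA_\nu\omega\|_\infty\ls\delta't^{-\sigma}\nu^{3/q}$, while $\|\omega-\tA_\nu\omega\|_2\ls\delta't^{-\sigma}\nu^{-\sigma}$. By Chebyshev's inequality, $\{|\omega|>C\delta't^{-\sigma}\nu^{3/q}\}$ has measure $\ls\nu^{-3}$. The same holds for frequencies below $1/t$, because $\|\omega\|_2\ls\ve$. So $\|\omega\|_{L^{q,\infty}}\ls\delta't^{-\sigma}$. Summing \eqref{tel} over $R\gtrsim\sqrt T$ and using Theorem \ref{th:res}(i),
\[
\|\omega\|_{L^2_IL^r}\ls T^{\frac12-\frac1q}\delta'T^{-\sigma}+\sum_{R\gtrsim\sqrt T}(R/T)^{\sigma/3}\delta'R^{-\sigma}\ls\delta'T^{-2\sigma/3}.
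\]

Let $\sigma=3/2$. Put $w^\flat=e^{t\Delta}w$ and $v(t,y)=t^{3/2}w^\flat(t,ty)$. Since $[D_t,e^{t\Delta}]=-\Delta e^{t\Delta}$, equation \eqref{sys} gives
\[
iD_tw^\flat=g(w^\flat)-(1+i)\Delta w^\flat+[e^{t\Delta}g(w)-g(w^\flat)]+e^{t\Delta}M^{-1}F .
\]
Choose $R\approx\sqrt t$. By \eqref{imp} and Lemma \ref{le:cons}(d),
\[
\|w-w^\flat\|_2+t\|\Delta w^\flat\|_2\ls\|\Pi_\nu w\|_2\ls t^{-3/4}d(t),\qquad d(t):=\delta'c_R+\delta t^{-\theta}.
\]
By Cauchy--Schwarz in frequency, $t\|\Delta w^\flat\|_\infty+\|\cA_\nu w-w^\flat\|_\infty\ls t^{-3/2}d(t)$. Morrey's inequality gives $|w^\flat(x+y)-w^\flat(x)|\ls|y|^{1/2}\|\Delta w^\flat\|_2$. Therefore
\[
\|e^{t\Delta}g(w)-g(w^\flat)\|_\infty\ls\lambda^{2/3}\big(t^{-3/4}\|w-w^\flat\|_2+t^{1/4}\|\Delta w^\flat\|_2\big)\ls t^{-5/2}d(t).
\]
Finally $\|F\|_1\ls\lambda$ by \eqref{F}. We conclude that
\begin{equation}\label{ode}
i\partial_tv=\tilde g(t^{-3/2}|v|)v+f,\qquad \|f(t)\|_\infty\ls d(t)/t .
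\end{equation}
Since $\tilde g$ is real and $\int_{T_0}^\infty d(t)\,dt/t\ls\delta'$, we get $\|v\|_\infty\ls\delta'$. Thus $\|\tA_\nu\omega\|_\infty\ls\|\cA_\nu\omega\|_\infty\ls\delta't^{-3/2}$. By \eqref{tel}, $\|\omega-\tA_\nu\omega\|_\infty\ls\delta't^{-3/2}\sum_{R'\ge R}c_{R'}$. Hence $\|\omega\|_\infty\ls\delta't^{-3/2}$, which implies both remaining bounds.

We now fix $T_0$ large, take $\delta$ to be a large multiple of $C(T_0)\ve$, and then take $\ve_0$ small. Then $C\delta'\le\delta/2$, so \eqref{boot} holds for all $t\ge T_0$.

\medskip\noindent{\it Asymptotics.} We remove the cutoff from $u_0$, using continuous dependence in $H^1$. The bounds on $\eta$ in \eqref{boot}, and those on $m$ and $[w]_{\nu,L^2}$ in Lemma \ref{le:cons}, pass to the limit. Consequently Lemma \ref{le:cons}(a) and \eqref{ode} remain valid. Together with Lemma \ref{le:loc} on $[1,T_0]$ and interpolation with $L^2$, this proves (ii).

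For (iii) we estimate the right side of $(i\partial_t+\Delta)\eta=g(\eta)+F$. We use Lemma \ref{le:cons}(a) with $\vt=-1/r$ for $g_1(\eta)$, part (b) for $g_2(\eta)$, and \eqref{F} for $F$. The $S'([T,2T])$ norm is $O(T^{-\theta})$, and the free Strichartz estimates give (iii).

For (iv), Lemma \ref{le:cons}(d) gives $\|\nabla w\|_2\ls t^{-1+\kappa}$. So
\[
\|f\|_2\ls\|\Delta w^\flat\|_2+\lambda^{2/3}t^{1/2}\|\nabla w\|_2+t^{-3/4}\|F\|_1\ls t^{-5/4}.
\]
Let $\Theta=\int_{T_0}^t\tilde g(\tau^{-3/2}|v(\tau)|)\,d\tau$. By \eqref{ode}, $e^{i\Theta}v$ converges in $L^2\cap L^\infty$ to some $v_+$. Since $\|w-w^\flat\|_2\to0$ and $\tilde g$ is H\"older continuous of order $2/3$ near zero, (iv) follows.

For (i) we use conservation of mass, as in \cite{cm}:
\[
\|u_0\|_2^2=\|Q(a)\|_2^2+2\,{\rm Re}\la Q(a),\eta\ra+\|\eta\|_2^2 .
\]
By \eqref{F}, $|\frac d{dt}\|\eta\|_2^2|\le2|\la\eta,F\ra|\ls\|\eta\|_r^2$. So $\|Q(a)\|_2^2$ converges at the rate $t^{-\sigma}$. Its derivative in $|a|$ is comparable to $|a|$, so $|a(t)|$ converges. If the limit is zero, (i) is clear. Otherwise \eqref{sys} gives
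\[
\frac d{dt}\arg a=-E(|a|)+O(|\la\psi_0,G\ra|)\to-E(|a_+|),
\]
which proves (i). If $\sigma>1$, then $E(|a|)-E(|a_+|)=O(t^{-\sigma})$ and $\|\eta\|_r$ are both integrable, so $\arg a+tE(|a_+|)$ converges. This finishes the proof of Theorem \ref{mt}. $\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{th:leb}.} We follow the approach of Kato \cite{kato} for $V=0$. Let $r_1=2+\beta$, $r_2=6$, and define $m_j$ by $2/m_j+3/r_j=2/\beta$. Since $1<\beta<4/3$, we have $m_1>1+\beta$ and $4/3<m_2<2$. Let
\[
Y=L^{m_1,\infty}_tL^{r_1}\cap L^{m_2,\infty}_tL^6 .
\]
By \eqref{hom}, $\|e^{-itH}\eta(0)\|_Y\ls\ve$, where $\ve$ is the norm of the data. Define $\tilde m_1'=m_1/(1+\beta)$ and $\tilde m_2'=m_2$. Then $1/m_j+1/\tilde m_j=3(\frac12-\frac1{r_j})$ and $2/\tilde m_j+3/r_j=3-2/\beta$. So \eqref{fos} applies to $(m_j,r_j)$ and $(\tilde m_k,r_k)$ for all $j,k\in\{1,2\}$. From \eqref{sys}, \eqref{F} and $|g(\eta)|\ls|\eta|^{1+\beta}+|\eta|^5$ we obtain, on every bounded time interval,
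\[
\|\eta\|_Y\ls\ve+\|\eta\|_Y^{1+\beta}+\ve^{2/3}\|\eta\|_Y .
\]
By continuity $\|\eta\|_Y\ls\ve$ globally.

Since $\eta$ is bounded in $H^1$, it follows that $\eta\in L^2_tL^6$, and that $|\eta|^{1+\beta}\in L^k_tL^{r_1'}$ for every $k>\tilde m_1'$. This range includes the dual Strichartz exponent, because $\beta<4/3$. Thus $g(\eta)+F\in S'(\R)$, which proves (iii). In particular $\|\eta(t)\|_s\to0$ for $2<s<6$. The proof of (i) above now applies with $r=6$. $\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{th:opt}.} For $V=0$ small solitons are a classical obstruction to scattering. We show that they survive the potential; compare \cite{nak} for the opposite limit of large frequency. Let $\Phi_0$ be the positive radial solution of $-\Delta\Phi+\Phi=\Phi^{1+\beta}$. The kernel of $-\Delta+1-(1+\beta)\Phi_0^\beta$ is spanned by the odd functions $\partial_j\Phi_0$, see \cite{kw,cgnt}. We seek $\phi_\mu(x)=\mu^{2/\beta}\Phi(\mu x)$, that is,
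\[
\Phi=\cR_\mu(|\Phi|^\beta\Phi),\qquad \cR_\mu=(-\Delta+1+\mu^{-2}V(\cdot/\mu))^{-1},
\]
among real even functions in $L^{2+\beta}$. Put $\cR_0=(-\Delta+1)^{-1}$.

By \eqref{lap}, $V-V(H+\mu^2)^{-1}V$ is bounded from $L^8$ to $L^{8/7}$, uniformly for small $\mu$. The resolvent identity and scaling give $\cR_\mu=\cR_0-\cR_0\cT\cR_0$ with $\|\cT\|_{L^8\to L^{8/7}}\ls\mu^{1/4}$. The operator $\cR_0$ maps $L^{8/7}$ to $L^{2+\beta}$ and $L^{(2+\beta)'}$ to $L^8$. So $\cR_\mu\to\cR_0$ in norm from $L^{(2+\beta)'}$ to $L^{2+\beta}$. On even functions $1-(1+\beta)\cR_0\Phi_0^\beta$ is an injective compact perturbation of the identity. The implicit function theorem yields solutions $\Phi_\mu\in H^1$ with $\Phi_\mu\to\Phi_0$ in $L^{2+\beta}$.

Fix $s\ge0$. Let $\varphi$ be the product of $\min(\la y\ra,n)^s$ with a cutoff which vanishes for $|y|\le\ell$ and equals one for $|y|\ge2\ell$. Test the equation against $\varphi^2\Phi_\mu$. On the support of $\varphi$ the potential is $O(\mu^{\rho-2})$, so
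\[
\tfrac12\|\varphi\Phi_\mu\|_{H^1}^2\le\|\Phi_\mu\nabla\varphi\|_2^2+C\|\Phi_\mu\|_{L^{2+\beta}(|y|>\ell)}^\beta\|\varphi\Phi_\mu\|_{H^1}^2 .
\]
For $\ell$ large, $|\nabla\varphi|^2\le\varphi^2/8+C1_{|y|\le2\ell}$ and the last term can be absorbed. Letting $n\to\infty$ gives $\|\Phi_\mu\|_{L^2_s}\le C_s$. The stated bounds follow by scaling, and $\|\nabla\phi_\mu\|_2\to0$ follows from the equation. Finally,
\[
(E_0+\mu^2)\la\psi_0,\phi_\mu\ra=\la\psi_0,|\phi_\mu|^\beta\phi_\mu\ra
\]
and $E_0+\mu^2<0$, so $\phi_\mu$ changes sign. $\Box$

\section{Linear Estimates}\label{se:lin}
If $|V|\ls\la x\ra^{-\rho}$ with $\rho>3$ and (H1)(ii) holds, Goldberg and Schlag \cite{gs} proved
\begin{equation}\label{disp}
\|e^{-itH}P_c\|_{L^1\to L^\infty}\ls|t|^{-3/2}.
\end{equation}
Together with unitarity, this bounds $e^{-itH}P_c:L^2_{\rho/2}\to L^2_{-\rho/2}$ by $C\la t\ra^{-3/2}$. Integrating in time,
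\begin{equation}\label{lap}
\sup_{\nu>0}\|(H+\nu^2)^{-1}P_c\|_{L^2_{\rho/2}\to L^2_{-\rho/2}}<\infty .
\end{equation}
By Keel and Tao \cite{kt}, solutions of $i\partial_tf=Hf+h$ with $f=P_cf$ satisfy the case $j=0$ of
\begin{equation}\label{str1}
\|\la\nabla\ra^jf\|_{S(I)}\ls\|f(\inf I)\|_{H^j}+\|\la\nabla\ra^jh\|_{S'(I)},\qquad j=0,1 .
\end{equation}
The case $j=1$ follows because, for $c>2\|V\|_\infty$,
\[
(H+c)^{1/2}-(-\Delta+c)^{1/2}=\frac1\pi\int_0^\infty\tau^{1/2}(-\Delta+c+\tau)^{-1}V(H+c+\tau)^{-1}d\tau
\]
is bounded on every $L^s$. On unit time intervals the projection $P_c$ is not needed. The usual contraction argument \cite[Section 4.4]{caz} then bounds $u$ and $\nabla u$ in $S$ on such intervals. By Sobolev embedding,
\begin{equation}\label{linf}
\|u\|_{L^k([t,t+1];L^\infty)}\le C_k\ve,\qquad 1\le k<4 .
\end{equation}

Two more consequences of \eqref{disp} are needed for Theorem \ref{th:leb}. First,
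\begin{equation}\label{hom}
\|e^{-itH}P_cf\|_{L^{m,\infty}_tL^k}\ls\|f\|_{L^{s,\infty}},\qquad \tfrac32<s<2,\quad s'<k<3s',\quad \tfrac2m+\tfrac3k=\tfrac3s .
\end{equation}
For $f\in L^s$ this follows by complex interpolation between \eqref{disp}, with the weight $|t|^{3/2}$, and the Strichartz estimates, followed by H\"older's inequality for weak spaces. Real interpolation in $s$ then gives \eqref{hom}.

Second, let $k,\tilde k\in[3,6]$, $0<\frac1m<3(\frac12-\frac1k)$, $0<\frac1{\tilde m}<3(\frac12-\frac1{\tilde k})$ and $\frac2m+\frac3k+\frac2{\tilde m}+\frac3{\tilde k}=3$. If $k=\tilde k=6$, assume also $m,\tilde m<6$. Then
\begin{equation}\label{fos}
\Big\|\int_0^te^{-i(t-\tau)H}P_ch(\tau)\,d\tau\Big\|_{L^{m,\infty}_tL^k}\ls\|h\|_{L^{\tilde m',\infty}_tL^{\tilde k'}} .
\end{equation}
With strong norms in time this is a case of Foschi's theorem \cite[Theorem 1.4]{fos}, which uses only \eqref{disp} and the $L^2$ bound. For fixed $k,\tilde k$ the conditions are open in $m$, so real interpolation gives \eqref{fos}.

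\medskip
We turn to the linearization around the center manifold. For $0\le\chi\le1$ define complex linear operators $A,B$ by
\[
Af+B\bar f=\chi\,\cP_a[Dg(Q(a))f].
\]
For an operator $X$ write $\bar Xf=\overline{X\bar f}$. The next theorem removes the antilinear part $B$.

\begin{theorem}\label{th:nf}
For small $a\ne0$ there is an operator $K=K(a,\chi)=P_cKP_c$, of class $C^1$ in $(a,\chi)$ and zero for $\chi=0$, with the following properties. Put $U=A-K\bar B$. Then
\begin{gather}
K(e^{i\phi}a,\chi)=e^{2i\phi}K(a,\chi),\qquad U(e^{i\phi}a,\chi)=U(a,\chi),\label{gauge}\\
\|(K,\partial_\chi K,|a|D_aK)\|_{L^2_{-4}\to H^{7/4}_4}+\|(U,\partial_\chi U,|a|D_aU)\|_{L^2_{-4}\to L^2_4}\ls|a|^{2/3}.\label{Kest}
\end{gather}
Moreover $U=\chi\partial_zg(Q)+U_1$, where $U_1$ and $U_1^*$ map $L^2_{-4}$ to $H^1_4$ with norm $\ls|a|^{2/3}$. If $a,\chi$ depend on $t$ and $\eta=P_c\eta$ solves $i\partial_t\eta=H\eta+A\eta+B\bar\eta+h$, then $\zeta=\eta+K\bar\eta$ solves
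\begin{equation}\label{zeta}
i\partial_t\zeta=(H+U)\zeta+h-K\bar h+(i\dot K-2EK)\bar\eta .
\end{equation}
\end{theorem}

\noindent{\bf Proof:} Each of $A,B$ is the sum of a multiplier, $\chi\partial_zg(Q)$ or $\chi\partial_{\bar z}g(Q)$, and finitely many operators $\varphi_1\la\varphi_2,\cdot\ra$ with $\varphi_1,\varphi_2\in H^1_4$. By Proposition \ref{pr:cm} they obey the bound claimed for $U$. Under $a\mapsto e^{i\phi}a$, $A$ is unchanged and $B$ is multiplied by $e^{2i\phi}$.

Off the spectrum, the resolvent of $H$ maps $L^2_4$ to $H^2_4$, as one sees by commuting it with the weights. Integrating it along a sectorial contour around $[0,\infty)$ through $E_0/2$ gives
\[
\|e^{-\tau(H-E)}P_c\|_{L^2_4\to H^k_4}\ls\tau^{-k/2}e^{-c\tau},\qquad 0\le k\le2 .
\]
For $X:L^2_{-4}\to L^2_4$ put
\[
\mathcal I(X)=\int_0^\infty e^{-\tau(H-E)}P_cXP_ce^{-\tau(H-E)}d\tau .
\]
Then $\mathcal I(X)$, its adjoint and its derivative in $E$ map $L^2_{-4}$ to $H^{7/4}_4$ with norm $\ls\|X\|$. Also $(H-E)\mathcal I(X)+\mathcal I(X)(H-E)=P_cXP_c$. We solve
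\[
K=\mathcal I(B-AK-K\bar A+K\bar BK)
\]
by contraction. Uniqueness gives \eqref{gauge}, and differentiation gives \eqref{Kest}. The claim on $U_1$ follows since $\bar B^*$ preserves $H^1_4$, by \eqref{cm3}. A direct computation gives
\[
i\partial_t\zeta=(H+U)\zeta+h-K\bar h+(i\dot K+B-K\bar A-UK-HK-KH)\bar\eta .
\]
By the equation for $K$, the last term equals $(i\dot K-2EK)\bar\eta$. $\Box$

\medskip
We set $K=U=0$ when $\chi=0$, also for $a=0$. Since $P_d\zeta=0$, we may replace $H$ in \eqref{zeta} by $H_*=H-(E_0+i)P_d$. Define
\begin{equation}\label{tH}
\tH=-\Delta+\tV,\qquad \tV=M^{-1}\big(V-(E_0+i)P_d+U\big)M .
\end{equation}
Let $\|\cdot\|_*$ be the operator norm from $L^2_{-\rho/2}$ to $L^2_{\rho/2}$. Note that $\cL\subset L^2_{-\rho/2}$ and $L^2_{\rho/2}\subset L^1\cap L^2$.

\begin{theorem}\label{th:res}
For $t$ large and $a$ small the following hold, uniformly in $\nu>0$.
\begin{itemize}
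\item[(i)] $\tA_\nu=\nu^2(\tH+\nu^2)^{-1}$ equals $\cA_\nu-\cZ_\nu$, where $\cZ_\nu=\nu^{-2}\cA_\nu\cT_\nu\cA_\nu$ and $\|\cT_\nu\|_*\ls1$. It is bounded on every $L^s$, $1\le s\le\infty$, and $\|\tA_\nu f\|_\infty\ls\|\cA_\nu f\|_\infty$. For $2\le s\le k\le\infty$ it maps $L^s$ to $L^k$ with norm $\ls\nu^{3/s-3/k}$. If $2<s<k$, one may replace $L^s$ by $L^{s,\infty}$.
\item[(ii)] Let $\|X\|_*\ls1$, and let $\cZ$ be $\nu^{-2}\cA_\nu X\cA_\nu$ or $\nu^{-2}\tA_\nu X\tA_\nu$. Then
\begin{gather}
\|\cZ\|_{\cL\to L^{6/5}}\ls\nu^{-2},\qquad \|\cZ\|_{\cL\to L^2}\ls\min(\nu^{-1},\nu^{-2}),\label{z1}\\
\|\cZ\|_{L^{q,\infty}\to L^{6/5}}\ls\min(\nu^{-\sigma},\nu^{-2}),\quad \|\cZ\|_{L^{q,\infty}\to L^2}\ls\min(\nu^{1-\sigma},\nu^{-2}).\label{z2}
\end{gather}
\item[(iii)] For $\Pi=\Pi_\nu$ or $\tP_\nu$,
\begin{equation}\label{sm}
\|\Pi M^{-1}f\|_{L^{6/5}\cap L^2}\ls\min(1,\nu^{-7/4})\|f\|_{H^{7/4}_4}.
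\end{equation}
\item[(iv)] If $iD_tf=\tH f+h$ on $I$, then
\begin{equation}\label{strt}
\|f\|_{S(I)}\ls\|f(\inf I)\|_2+\|h\|_{S'(I)} .
\end{equation}
\item[(v)] For $\nu=R/t$ and $\cC=2\tV+t[D_t,\tV]$,
\begin{equation}\label{comm}
[D_t,\tA_\nu]=-t^{-1}\nu^{-2}\tA_\nu\cC\tA_\nu,\qquad \|\cC\|_*\ls1+t\|\dot U\|_* .
\end{equation}
\end{itemize}
\end{theorem}

\noindent{\bf Proof:} (i) The resolvent $(H_*+\nu^2)^{-1}=(H+\nu^2)^{-1}P_c+(\nu^2-i)^{-1}P_d$ obeys the bound \eqref{lap}. Since $\|\tH-H_*\|_*\ls t^{-1}+|a|^{2/3}$, a Neumann series shows that $(\tH+\nu^2)^{-1}$ exists and obeys it too. The formula holds with $\cT_\nu=\tV-\tV(\tH+\nu^2)^{-1}\tV$.

The kernel of $\mathcal G=\nu^{-2}\cA_\nu$ is at most $1/(4\pi|x|)$. So $\mathcal G$ maps $L^1\cap L^2$ to $L^\infty$ and $L^1$ to $\cL$, uniformly in $\nu$. The identities
\begin{equation}\label{fac}
\tA_\nu=(1-\mathcal G\cT_\nu)\cA_\nu=\cA_\nu(1-\cT_\nu\mathcal G)
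\end{equation}
give the $L^\infty$ and $L^1$ bounds. The rest follows from Young's inequality and interpolation.

(ii) By \eqref{fac} it suffices to treat the first form of $\cZ$. The operator $\cA_\nu$ is bounded on $\cL$ and on every $L^s$. Its norms from $L^1$ to $L^{6/5}$, from $L^1$ to $L^2$, and from $L^{q,\infty}$ to $L^\infty$ are $O(\nu^{1/2})$, $O(\nu^{3/2})$ and $O(\nu^{3/2-\sigma})$.

(iii) For $k=0,2$ we have $\|\Pi_\nu M^{-1}f\|_{L^{6/5}\cap L^2}\ls\nu^{-k}\|M^{-1}f\|_{H^k_2}\ls\nu^{-k}\|f\|_{H^k_4}$. Now interpolate. For $\tP_\nu$ use (i) if $\nu\le1$ and \eqref{z1} if $\nu\ge1$.

(iv) The function $Mf$ solves $i\partial_t(Mf)=(H_*+U)Mf+Mh$. For $t\ge0$, $e^{-itH_*}=e^{-itH}P_c+e^{-t}P_d$ satisfies the Strichartz estimates. The perturbation $U:L^6\to L^{6/5}$ is small.

(v) The unitary change of variables $f\mapsto t^{3/2}f(t\,\cdot)$ turns $D_t$ into $\partial_t$. It turns $t^2\tH$ into $-\Delta$ plus a bounded operator which is strongly $C^1$ in $t$. So we may differentiate $\tA_\nu=R^2(t^2\tH+R^2)^{-1}$, and $[D_t,t^2\tH]=t\cC$. In $\cC$, the multipliers $V$ and $\chi\partial_zg(Q)$ are controlled by (H1)(i) and \eqref{cm3}. For the nonlocal terms, differentiating $M^{\pm1}$ costs $|x|^2/t$, and $x\cdot\nabla$ costs one weight and one derivative. Both losses are allowed, since $P_d,U_1,U_1^*$ map $L^2_{-4}$ to $H^1_4$ and $\rho/2\le2$. $\Box$

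\section{Appendix}\label{se:ap}
\subsection{A chain rule and bounded time intervals}
Write $d_yf=f(\cdot+y)-f$. Since $\cA_{2\nu}-\cA_\nu=\frac34\cA_{2\nu}\Pi_\nu$ and $\|\nabla k_\nu\|_1\ls\nu$, telescoping gives, for $Y=L^s$ or $\cL$,
\begin{equation}\label{diff}
\|d_yf\|_Y\ls(1+\nu|y|)\sum_{j\ge0}2^{-j}\|\Pi_{2^{-j}\nu}f\|_Y .
\end{equation}

\begin{lemma}\label{le:chain}
Let $6\le r\le\infty$, $-1/r\le\vt\le1/15$ and $\frac1s=\frac{1+\vt}2+\frac{\beta-\vt}r$. Then
\[
\|\Pi_\nu g_1(f)-Dg_1(f)\Pi_\nu f\|_s\ls[f]_{\nu,L^2}^{1+\vt}\|f\|_r^{\beta-\vt}.
\]
For $r=\infty$ and $\vt=0$ the same holds with $g_2,\beta_2$ in place of $g_1,\beta$.
\end{lemma}

\noindent{\bf Proof:} By \eqref{gest}, $|Dg_1(z)-Dg_1(z')|\ls(|z|+|z'|)^{\beta-2/3}|z-z'|^{2/3}$. Since $\Pi_\nu f=-\int k_\nu(y)d_yf\,dy$, Taylor's formula gives
\begin{equation}\label{tay}
|\Pi_\nu g_1(f)-Dg_1(f)\Pi_\nu f|\ls\int k_\nu(y)\big(|f|+|f(\cdot+y)|\big)^{\beta-2/3}|d_yf|^{5/3}dy .
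\end{equation}
Put $\tau=\frac35(1+\vt)$ and $\frac1k=\frac\tau2+\frac{1-\tau}r$. Then
\[
\|\Pi_{2^{-j}\nu}f\|_k\ls\big(2^{31j/20}[f]_{\nu,L^2}\big)^\tau\|f\|_r^{1-\tau}.
\]
As $\frac{31}{20}\tau\le\frac{124}{125}$, \eqref{diff} yields $\|d_yf\|_k\ls(1+\nu|y|)[f]_{\nu,L^2}^\tau\|f\|_r^{1-\tau}$. H\"older's inequality in \eqref{tay} finishes the proof. The argument for $g_2$ is the same. $\Box$

\begin{lemma}\label{le:loc}
Let $u_0$ be small in $H^1$. Let $e_R>0$ be such that $R^{61/40}e_R$ is nondecreasing, $\|u_0\|_2\le e_1$, and $\||x|^2(|x|^2+4R^2)^{-1}u_0\|_2\le e_R$. Then
\[
\|\Pi_{R/t}M^{-1}u(t)\|_2\le C(t_1)e_R,\qquad 0<t\le t_1 .
\]
\end{lemma}

\noindent{\bf Proof:} For $R^2\le2t_1^2\|V\|_\infty$ use conservation of mass. For larger $R$ put
\[
\mathcal J=e^{it\Delta}\tfrac{|x|^2}4e^{-it\Delta}=M(-t^2\Delta)M^{-1},\qquad \cR=R^2(\mathcal J+t^2V+R^2)^{-1}.
\]
On $L^2$, the operator $\cR$ is strongly continuous up to $t=0$, and $1-\cR=M\Pi_{R/t}M^{-1}+O(t^2R^{-2})$. As in \eqref{comm},
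\[
(i\partial_t-H)(1-\cR)u=(1-\cR)g(u)+itR^{-2}\cR(2V+x\cdot\nabla V)\cR u .
\]
Let $y_R(t)=\max_{R'\le R}\|\Pi_{R'/t}M^{-1}u\|_2/e_{R'}$, which is finite. We have $[M^{-1}u]_{R/t,L^2}\ls(1+y_R)e_R$. Duhamel's formula and Lemma \ref{le:chain} with $r=\infty$, $\vt=0$ give
\[
y_R(t)\le C(t_1)\Big(1+\int_0^t\big(\|u\|_\infty^\beta+\|u\|_\infty^{\beta_2}\big)(1+y_R)\,d\tau\Big).
\]
Conclude by \eqref{linf} and Gronwall's inequality. $\Box$

\medskip
With $e_R=C\ve b_R(0)$, the lemma bounds $M^{-1}u(t)$ for $1\le t\le t_1$ in $B^\sigma_{2,\infty}\subset L^{q,\infty}$ if $\sigma<3/2$, and in $B^{3/2}_{2,1}\subset L^\infty$ if $\sigma=3/2$. For compactly supported data one can take $e_R=CR^{-61/40}$. Dominated convergence then shows that $M^{-1}u$ is continuous in $B^{3/2}_{2,1}$. The same statements hold for $w$, since $M^{-1}Q$ is continuous and $O(\ve)$ in $H^2$.

\subsection{Smoothness of the interaction with the ground state}
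\begin{lemma}\label{le:N}
Let $t\ge1$, $\eta=Mw$ and $\ell:=\|w\|_\cL\ls\lambda\le1$. Let $0\le\chi\le1$, with $\chi=1$ if $|a|\ge2\lambda$. Then $N=g_1(Q+\eta)-g_1(Q)-g_1(\eta)-\chi Dg_1(Q)\eta$ satisfies, for $\nu\ge1$,
\[
\|N\|_{6/5}\ls\lambda^{2/5}\ell,\qquad \|\Pi_\nu M^{-1}N\|_{6/5}\ls\lambda^{2/5}\big(\nu^{-8/5}\ell+[w]_{\nu,\cL}\big).
\]
\end{lemma}

\noindent{\bf Proof:} We may assume $a\ne0$ and $\ell>0$. Write $N=\Psi(x,\eta(x))$. Fix $x_0$ and $\mu\ge\ell$, and put $Q_0=|Q(x_0)|$ and $\tau=\mu/Q_0$. We first show that
\begin{equation}\label{hold}
\|\Psi(x,\mu z)\|_{C^{8/5}(|x-x_0|\le1,\,|z|\le1)}\ls Q_0^{1/15}\lambda^{2/5}\ell^{-3/5}\mu^{8/5}.
\end{equation}
By \eqref{cm2}, $\xi=Q/Q_0$ is bounded in $C^{5/3}(B(x_0,1))$ and takes values in a segment on which $|\xi|\approx1$. So it suffices to estimate $\Psi$ as a function of $(\xi,z)$. Since $|D^jg_1(z)|\ls|z|^{5/3-j}$ for $j\le3$, the functions $g^{[s]}(z)=s^{-5/3}g_1(sz)$ are bounded uniformly in $s>0$, in $C^{5/3}$ on bounded sets and in $C^3$ on compact sets away from zero.

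Take first $\chi=1$. If $\tau$ is small, write
\[
\Psi=Q_0^{5/3}\big[g^{[Q_0]}(\xi+\tau z)-g^{[Q_0]}(\xi)-\tau Dg^{[Q_0]}(\xi)z\big]-\mu^{5/3}g^{[\mu]}(z).
\]
The bracket is $O(\tau^2)$ in $C^1$ and $O(\tau)$ in $C^2$, hence $O(\tau^{7/5})$ in $C^{8/5}$. So the norm in \eqref{hold} is $\ls\mu^{7/5}Q_0^{4/15}$. If $\tau\gtrsim1$, write
\[
\Psi=\mu^{5/3}\big[g^{[\mu]}(z+\xi/\tau)-g^{[\mu]}(z)\big]-g_1(Q)-\mu Dg_1(Q)z .
\]
The bracket is $O(\tau^{-2/3})$ in $C^1$ and $O(1)$ in $C^{5/3}$, hence $O(\tau^{-1/15})$ in $C^{8/5}$. The other two terms are $O(\mu Q_0^{2/3})$. So the norm is $\ls\mu^{8/5}Q_0^{1/15}$. If $\chi\ne1$, then $Q_0\ls\lambda$, and the additional term has norm $\ls\mu Q_0^{2/3}\ls\mu\lambda^{2/5}Q_0^{1/15}$. Since $\mu\ge\ell$ and $\ell\ls\lambda\le1$, these bounds prove \eqref{hold}.

Replacing $\Psi(x,z)$ by $\widetilde\Psi(x,z)=M^{-1}\Psi(x,Mz)$ costs a power of $\la x_0\ra$, which the decay of $Q_0$ absorbs. Put $\Xi(x)=\lambda^{2/5}\ell^{-3/5}e^{-c|x|}$ with $c>0$ small. By \eqref{hold},
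\[
|\widetilde\Psi(x,z)|\ls\Xi(x)(\ell+|z|)^{8/5},\qquad |D_z\widetilde\Psi(x,z)|\ls\Xi(x)(\ell+|z|)^{3/5}.
\]
Since $\frac85\cdot\frac65<2$, we have $\|e^{-c|x|}|f|^{3/5}h\|_{6/5}\ls\|f\|_\cL^{3/5}\|h\|_\cL$. The first claim follows.

For the second, write $\Pi_\nu=-\int k_\nu(y)d_y\,dy$. The region $|y|>1$ has $k_\nu$-measure $O(\nu^{-2})$ and is handled by the bounds just obtained. For $|y|\le1$ expand $\widetilde\Psi(x+y,w(x+y))$ to first order around $(x,w(x))$, using \eqref{hold} with $\mu=\ell+|w(x)|+|w(x+y)|$. The remainder is $\ls\Xi(x)(\mu^{8/5}|y|^{8/5}+|d_yw|^{8/5})$. The term linear in $y$ integrates to zero, because $k_\nu$ is even. Thus
\[
\|\Pi_\nu M^{-1}N\|_{6/5}\ls\lambda^{2/5}\Big(\nu^{-8/5}\ell+\|\Pi_\nu w\|_\cL+\ell^{-3/5}\int k_\nu(y)\|d_yw\|_\cL^{8/5}dy\Big).
\]
Finally, $\|\Pi_{2^{-j}\nu}w\|_\cL\ls\ell^{3/8}(2^{31j/20}[w]_{\nu,\cL})^{5/8}$ and $\frac{31}{20}\cdot\frac58<1$. So \eqref{diff} gives
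\[
\|d_yw\|_\cL^{8/5}\ls(1+\nu|y|)^{8/5}\ell^{3/5}[w]_{\nu,\cL},
\]
which completes the proof. $\Box$

\end{document}
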